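\documentclass[12pt]{article}
\usepackage[cm]{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}

\title{On Counting Point--Box Incidences Directly\\ When a Biclique Is Forbidden}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider $n$ points and $m$ axis-parallel boxes in $\R^d$, $d\ge 2$, such that no $k$ of the points lie together in $k$ of the boxes. Chan and Har-Peled showed that the number of point--box incidences is then
$O\bigl(kn(\log n/\log\log n)^{d-1}+km\log^{d-2+\eps}n\bigr)$.

We prove this theorem by a single double count, with explicit constants. The argument takes about a page. It uses no induction, no divide-and-conquer, and no earlier result.
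\end{abstract}

\section{Introduction}

\paragraph{Problem statement.}
Fix $d\ge 2$. A \emph{box} is a product of $d$ intervals. For a set $P$ of $n$ points and a family $\B$ of $m$ boxes in $\R^d$, write $I(P,\B)$ for the number of \emph{incidences}, that is, pairs $(p,B)\in P\times\B$ with $p\in B$. We say that $(P,\B)$ \emph{avoids $K_{k,k}$} if every set of $k$ points of $P$ lies in at most $k-1$ boxes of $\B$. The task is to bound $I(P,\B)$ under this condition.

\paragraph{Background.}
For $m=n$ and constant $k$, bounds of the form $n\log^{O(d)}n$ were found by Basit \emph{et al.}~\cite{BCSTT} and by Tomon and Zakharov~\cite{TZ}. Chan and Har-Peled~\cite{CH} then proved, for all $n,m,k$ and any fixed $\eps>0$, that
\begin{equation}\label{eq:main}
   I(P,\B)=O\bigl(kn(\log n/\log\log n)^{d-1}+km\log^{d-2+\eps}n\bigr).
\end{equation}
They also pointed out that a construction of Chazelle~\cite{Cha} matches this bound when $m=n$ and $k=2$.

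Their proof has three stages. The first is a linear bound for 3-sided rectangles, which they derive from halfspaces in $\R^3$ using shallow cuttings and duality. The second is a recursion on slabs that handles general rectangles. The third is another recursion, combined with induction on $d$, that handles boxes.

The first stage now has other proofs. Hunter \emph{et al.}~\cite{HMST} obtain it from a structural theorem on induced $C_4$-free subgraphs, and Chalermsook, Orgo and Zarsav~\cite{COZ} give a short degeneracy argument. The simplest earlier proof of \eqref{eq:main} that we know of is the latter argument followed by the two recursions of~\cite{CH}.

\paragraph{Our results.}
We replace all three stages by one count. It shows that, for every integer $b\ge2$,
\begin{equation}\label{eq:explicit}
   I(P,\B)\le 4(k-1)\bigl(L^{d-1}n+(2b)^{d-1}L^{d-2}m\bigr),
   \qquad\text{where } L=1+\lfloor\log_b n\rfloor .
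\end{equation}
A suitable choice of $b$ gives \eqref{eq:main} in full; see Theorem~\ref{thm:main}.

\paragraph{Our techniques.}
Each point selects, without looking at the boxes, a few sets of $k$ nearby points, called its \emph{witnesses}. A witness lies in fewer than $k$ boxes, so there are few incidences $(p,B)$ in which $B$ contains a witness of $p$. To bound the others, we group the points of each box by the leading base-$b$ digits of their distances to its walls. Among any $2k-1$ points of one group, an extreme one has a witness inside the box.

The exponent $d-2$ arises as follows. The distance from a point of an interval to the \emph{nearer} end can have any of $L$ orders of magnitude, but the distance to the \emph{farther} end can have only two. We use the farther end in the first coordinate, and the last coordinate needs no grouping at all.

Several ingredients come from earlier work. The choice of a polylogarithmic base, and the idea of saving a logarithm by treating one coordinate one-sidedly, are from~\cite{CH}. Taking an extreme point and then the more populated of its two sides is the key step in the segment--ray lemma of~\cite{COZ}, which is the closest precursor of Lemma~\ref{lem:box} below. Charging to a fixed family of $k$-tuples is the basis of the $\eps$-$t$-net method of Keller and Smorodinsky~\cite{KS}. Ranks are a standard device, and grouping by distance to the boundary is in the spirit of a Whitney decomposition. The contribution here is the choice of witnesses and groups, which lets one count handle every dimension directly.

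\section{Points and boxes}

\subsection{Preliminaries}

\paragraph{Ranks.}
Sort $P$ along each axis, breaking ties arbitrarily, and replace every coordinate by its position in the sorted order. The points whose $i$th coordinate was in a given interval receive consecutive positions. We may therefore assume, without changing the incidences, that along each axis the points have the distinct coordinates $1,\dots,n$, and that each box containing a point has the form
\[
   (\alpha_1,\beta_1)\times\dots\times(\alpha_d,\beta_d),
   \qquad\text{with integers } 0\le\alpha_i<\beta_i\le n+1 .
\]
Boxes that now coincide are still counted separately. We call $\alpha_i$ and $\beta_i$ the \emph{walls} of the box in coordinate $i$. \emph{Left} and \emph{right} refer to coordinate $1$, while \emph{below} and \emph{above} refer to coordinate $d$.

\paragraph{Leading terms.}
Fix an integer $b\ge2$. The \emph{scales} are the $L=1+\lfloor\log_b n\rfloor$ powers of $b$ in $[1,n]$. Every integer $t\in[1,n]$ can be written uniquely as
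\[
   t=ar+s,\qquad\text{where $r$ is a scale,}\quad 1\le a<b,\quad 0\le s<r .
\]
We call $r$ the \emph{scale} of $t$, and $ar$ its \emph{leading term}. Each scale gives fewer than $b$ leading terms. Two integers with the same leading term have the same scale $r$, are both at least $r$, and differ by less than $r$.

\subsection{Witnesses}

\begin{definition}
For a point $p\in P$ and scales $r_1,\dots,r_{d-1}$, the corresponding \emph{window} of $p$ is
\[
   \{\,q\in P : |q_i-p_i|<r_i \text{ for } i=1,\dots,d-1\,\}.
\]
The hyperplanes $x_1=p_1$ and $x_d=p_d$ cut it into four closed \emph{quadrants}, each containing $p$. If a quadrant has at least $k$ points, then the $k$ of them whose last coordinate is closest to $p_d$ form a \emph{witness} of $p$. An incidence $(p,B)$ is \emph{witnessed} if $B$ contains some witness of $p$.
\end{definition}

\begin{lemma}\label{lem:point}
If $(P,\B)$ avoids $K_{k,k}$, then each point is in at most $4(k-1)L^{d-1}$ witnessed incidences.
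\end{lemma}

\begin{proof}
A point has at most $4L^{d-1}$ witnesses, and each of them lies in at most $k-1$ boxes.
\end{proof}

\begin{lemma}\label{lem:box}
Each box is in at most $4(k-1)(2b)^{d-1}L^{d-2}$ unwitnessed incidences.
\end{lemma}

\begin{proof}
Let $B=\prod_i(\alpha_i,\beta_i)$. For each $p\in P\cap B$, choose the wall \emph{farther} from $p$ in coordinate $1$, and the wall \emph{nearer} to $p$ in each coordinate $1<i<d$, breaking ties arbitrarily. Let $t_i(p)\in[1,n]$ be the distance from $p_i$ to the chosen wall. Put two points in the same \emph{group} if, for every $i<d$, they choose the same wall and their distances to it have the same leading term.

All values of $t_1$ lie between $(\beta_1-\alpha_1)/2$ and $\beta_1-\alpha_1$, so they have at most two scales. Hence there are at most $2\cdot 2b$ possibilities in coordinate $1$, and at most $2\cdot bL$ in each coordinate $1<i<d$. This gives at most $2(2b)^{d-1}L^{d-2}$ groups. It remains to show that each group has at most $2(k-1)$ points $p$ for which $(p,B)$ is unwitnessed.

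Suppose that some group has $2k-1$ such points. Let $r_i$ be the common scale of $t_i$ in this group, so that any two of its points $p,q$ satisfy
\begin{equation}\label{eq:group}
   |q_i-p_i|<r_i\le t_i(p)\qquad\text{for all } i<d .
\end{equation}
By symmetry, assume that the group chose the left wall $\alpha_1$, and let $p$ be the rightmost of the $2k-1$ points. Of the other $2k-2$, at least $k-1$ are below $p$ or at least $k-1$ are above $p$; by symmetry, say below. Let $Q$ be the lower-left quadrant of the window of $p$ with scales $r_1,\dots,r_{d-1}$. By \eqref{eq:group}, $Q$ contains these $k-1$ points as well as $p$, so it contains at least $k$ points of $B$.

The $k$ highest points of $Q$ form a witness of $p$. Each of them, say $q$, lies in $B$:
\begin{itemize}
   \item In coordinate $1$, we have $\alpha_1=p_1-t_1(p)\le p_1-r_1<q_1\le p_1<\beta_1$.
   \item In a coordinate $1<i<d$, we have $|q_i-p_i|<r_i\le t_i(p)=\min(p_i-\alpha_i,\ \beta_i-p_i)$.
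   \item In coordinate $d$, we have $q_d\le p_d<\beta_d$. Also $q_d>\alpha_d$, since at least $k$ points of $Q$ are higher than $\alpha_d$, and $q$ is among the $k$ highest.
\end{itemize}
Thus $(p,B)$ is witnessed, a contradiction.
\end{proof}

\subsection{The number of incidences}

Logarithms without a subscript are in base $2$.

\begin{theorem}\label{thm:main}
Let $d\ge2$, and suppose that a set $P$ of $n\ge4$ points and a family $\B$ of $m$ boxes in $\R^d$ avoid $K_{k,k}$. Then \eqref{eq:explicit} holds for every integer $b\ge2$. In particular, for every $\eps>0$,
\[
   I(P,\B)=O\bigl(kn(\log n/\log\log n)^{d-1}+km\log^{d-2+\eps}n\bigr),
\]
where the implied constant depends only on $d$ and $\eps$.
\end{theorem}

\begin{proof}
Summing Lemma~\ref{lem:point} over the points and Lemma~\ref{lem:box} over the boxes gives \eqref{eq:explicit}. Now take $b=\lceil(\log n)^{\eps/(d-1)}\rceil\ge2$. Then $b^{d-1}=O(\log^{\eps}n)$ and
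\[
   L\le 1+\frac{d-1}{\eps}\cdot\frac{\log n}{\log\log n}.
\]
Substituting both into \eqref{eq:explicit} gives the stated bound.
\end{proof}

For $m=n$, the choice $\eps=1/2$ yields the tight bound $O\bigl(kn(\log n/\log\log n)^{d-1}\bigr)$.

\begin{remark}
For $n\ge4k$, the same count allows $n$ to be replaced by $n/k$ inside the logarithms. Set aside the incidences in which the point is at distance less than $k$ from a wall in some coordinate $i<d$. Since the coordinates are distinct integers, there are at most $2(d-1)(k-1)$ of these per box. For all other incidences we have $t_i\ge k$, so only the scales in $(k/b,n]$ are needed, and there are at most $2+\log_b(n/k)$ of them. Use this number in place of $L$, and take $b=\lceil(\log(n/k))^{\eps/(d-1)}\rceil$. For $m=n$ and $k\ge 2$, the result matches the lower bound obtained in~\cite[Section~1.3]{HMST} by duplicating the points and boxes of an extremal example for $k=2$.
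\end{remark}

\section{Final Remarks}

The hypothesis on $(P,\B)$ entered only through Lemma~\ref{lem:point}. If instead no $u$ points lie together in $v$ boxes, then witnesses of size $u$ give
\[
   I(P,\B)\le 4(v-1)L^{d-1}n+4(u-1)(2b)^{d-1}L^{d-2}m .
\]

In a remark following their theorem, Chan and Har-Peled indicate, omitting the details, that for $d\ge3$ and constant $k$ the second term of \eqref{eq:main} can be lowered to $m\log^{d-3+\eps}n$ by a recursive grid method. We do not obtain that refinement, and it would be interesting to know whether it also follows from a direct count.

\end{document}
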